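\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\N}{\nabla}
\newcommand{\gw}{\omega}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\kk}{\mathfrak k}
\newcommand{\IP}[1]{\langle #1\rangle}

\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Symmetry reduction via the cubic Dirac operator]{Symmetry reduction of string backgrounds via the cubic Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


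\begin{abstract}
Kennon and Streets showed that the geometry transverse to the canonical symmetry of a compact string background is a conformally co-closed string generalized Ricci soliton. We give a short proof which uses neither generalized Ricci flow nor curvature identities special to the individual geometries. After rescaling by a ground state, the parallel spinors form an eigenspace of the square of the cubic Dirac operator, so the operator itself acts on them. This produces the soliton potential and the symmetry at once. The almost Hermitian, HKT, almost contact, $SU(3)$, $G_2$ and $\Spin(7)$ reductions, with their torsion formulas, then follow by taking horizontal and vertical parts. We also correct two statements in the almost contact and $SU(3)$ cases.
\end{abstract}

\maketitle

\section{Introduction}

A string background is a Riemannian manifold $(M,g)$ with a closed three-form $H$ whose Bismut connection $\N = D + \tfrac12 g^{-1}H$ has holonomy in $SU(n)$, $G_2$ or $\Spin(7)$. Each such geometry has a Lee form $\theta$, and work of Ivanov and collaborators \cite{IPa,FI,IS,IPe} shows that $\Rc^\N + \N\theta = 0$. When $M$ is compact, Perelman-type monotonicity for generalized Ricci flow (\cite{OSW}, cf.\ \cite{PW}) supplies a function $f$ with $\Rc^\N + \N df = 0$. The difference
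\begin{align*}
V = \theta - df
\end{align*}
is then $\N$-parallel, and is called the \emph{canonical symmetry}. It was studied for Hermitian structures in \cite{GJS,ABLS}, for HKT structures in \cite{BFGV}, and for $G_2$ structures with $f$ constant in \cite{FF}.

The main theorem of Kennon and Streets \cite{KS} describes the reduction along $V$ (along $V$ and $JV$ when there is an almost complex or almost contact structure $J$). The torsion splits as $H = CS(\mu) + \hat H$. The form $\hat H$ is the characteristic torsion of an induced transverse structure, whose Lee form is $df$. Together with the curvature $F$ of the connection $\mu$, the transverse data solve the \emph{gradient string generalized Ricci soliton} (string GRS) equations
\begin{gather}\label{f:sGRS}
\begin{split}
\Rc^{\hat\N} + F^2 + \hat\N df &= 0,\\
d^\star F - \IP{F,\hat H} + i_{\N f}F &= 0,\\
d\hat H + F\wedge F &= 0.
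\end{split}
\end{gather}
In the $G_2$ and $\Spin(7)$ cases all transverse torsion forms are determined. The theorem is stated one geometry at a time, as \cite[Theorems 3.7, 4.3, 5.6, 7.8, 8.7]{KS}. Its proof draws on a curvature identity for each geometry, the monotonicity formula, the invariance theorems of \cite{IS,IPe}, the reduction formulas of \cite{GGS}, and earlier computations of the torsion of circle quotients.

We prove the theorem without these inputs, starting from the following observation:
\begin{center}
\emph{for a suitable $f$, Clifford multiplication by $H + df$ preserves the space\\ of parallel spinors, and its square is a constant there.}
\end{center}
This takes one integration by parts. The field $V$ is parallel because it is a bilinear in the parallel spinors $\psi$ and $(H+df)\psi$. Expanding the square shows that $V$ preserves a $G_2$ or $\Spin(7)$ structure. The paper proceeds as follows.
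\begin{enumerate}
\item We construct $f$ and $V$ from any parallel spinor (Theorem \ref{t:structure}), and derive (\ref{f:sGRS}) for any Lie algebra of parallel vector fields (Proposition \ref{p:reduction}).
\item We deduce the almost Hermitian and almost contact reductions (Theorem \ref{t:AH}), and specialize to HKT and $SU(3)$ structures (Corollaries \ref{c:HKT} and \ref{c:SU3}).
\item We deduce the $G_2$ reduction and its torsion (Theorem \ref{t:G2}).
\item We deduce the $\Spin(7)$ reduction and its torsion (Theorem \ref{t:Spin7}).
\end{enumerate}
We take as known the positivity of the first eigenfunction of a Schr\"odinger operator, the Lichnerowicz formula, the linear algebra of spinors, and the uniqueness and expression of the characteristic torsion \cite{FI,Iv}. No result of \cite{KS} is used.

Several ingredients have a history. The two local identities of Lemma \ref{l:local}, which we reprove, are due to Bismut \cite{Bi} and Friedrich--Ivanov \cite{FI}. Agricola and Friedrich \cite{AF} compared parallel spinors with eigenspinors of the cubic Dirac operator, chiefly for parallel torsion. For $H=0$, the use of Perelman's weight in the Lichnerowicz formula goes back to \cite{Pe,BO}. Killing spinor equations are known to imply soliton equations (cf.\ \cite{SGLS}). Closest in spirit to this note is \cite{BCFM}, where the canonical fields of a Hermitian threefold arise as bilinears in solutions of such equations. Here only a parallel spinor is assumed, and the dilatino-type equation is an output. The uniform description of the Lee form as a contraction of $H$ with a four-form is developed in \cite{SSV}, along with a uniform proof of the non-gradient soliton equation. The trace argument in Theorem \ref{t:AH} is that of \cite{ABLS}, and the splitting of $H$ is as in \cite{KS}.

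\begin{rmk}
Two assertions of \cite{KS} are false as printed, and we prove corrected versions.
\begin{enumerate}
\item The almost contact reduction \cite[Theorem 5.6]{KS} needs the hypothesis $[V,JV]=0$. Nothing is lost by adding it, since the conclusion of that theorem implies it, but it can fail (Example \ref{e:AC}).
\item By \cite[Theorem 6.7]{KS}, a compact strong torsion $SU(3)$ structure with $V\neq0$ would have integrable $J$. This holds exactly when $L_{JV}J=0$, which can fail (Example \ref{e:SU3}). The string soliton equations and the identity $\hat\theta=df$ hold regardless.
\end{enumerate}
As in \cite{KS}, a structure is called \emph{skew-torsion} if some connection with skew-symmetric torsion preserves it, and \emph{strong torsion} if that torsion is also closed.
\end{rmk}

\section{Parallel spinors, solitons, and dimension reduction}

Throughout, $M$ is connected, $dH=0$, and $D$ is the Levi-Civita connection, with scalar curvature $s$. We identify vectors with one-forms, and two-forms with skew endomorphisms via $\IP{\beta X,Y}=\beta(X,Y)$. Frames $e_i$ are orthonormal, monomials $e^{i_1\dots i_k}$ have unit length, and repeated indices are summed. We write $R$ for the curvature of $\N$, with $R(X,Y,Z,W)=\IP{R(X,Y)Z,W}$ and $\Rc^\N(X,Y)=R(e_i,X,Y,e_i)$.

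Forms act on spinors by Clifford multiplication, with $X\alpha=X\wedge\alpha-i_X\alpha$. In particular $X^2=-|X|^2$ and $XH+HX=-2i_XH$. The inner product of spinors is always the real one, for which one-forms and two-forms are skew-adjoint. On spinors $\N_X=D_X+\tfrac14 i_XH$, and the \emph{cubic Dirac operator} is
\begin{align*}
\DD = e_iD_{e_i}+\tfrac14H = e_i\N_{e_i}-\tfrac12H.
\end{align*}

\subsection{The canonical symmetry}

\begin{lemma}\label{l:parallel}
Let $\N W=0$ and $F_W=i_WH$. Then $dW=F_W$, and $L_W=\N_W-F_W$ on tensors. Hence a parallel tensor is $W$-invariant if and only if $F_W$ annihilates it, and $W$ preserves $g$, $H$ and $\N$.
\begin{proof}
Both formulas restate that $\N$ has torsion $H$; for instance $[W,Y]=\N_WY-F_WY$. Then $L_Wg=0$ because $F_W$ is skew, and $L_WH=dF_W=0$.
\end{proof}
\end{lemma}

\begin{lemma}\label{l:local} (cf.\ \cite{Bi}, \cite[\S3]{FI}) If $M$ is spin, then
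\begin{enumerate}
\item $4\DD^2=4\N^*\N+s-\tfrac12|H|^2$,
\item $\Rc^\N(X,\cdot)\psi=(\N_XH)\psi$ whenever $\N\psi=0$.
\end{enumerate}
\begin{proof}
Put $H_i=i_{e_i}H$. The Lichnerowicz formula and $dH=0$ give
\begin{align*}
\DD^2&=D^*D+\tfrac14s+\tfrac14d^\star H-\tfrac12H_iD_{e_i}+\tfrac1{16}H H,\\
\N^*\N&=D^*D+\tfrac14d^\star H-\tfrac12H_iD_{e_i}-\tfrac1{16}H_iH_i.
\end{align*}
Item (1) follows from the Clifford identity $HH+H_iH_i=-2|H|^2$, which one checks on pairs of monomials.

For item (2), write
\begin{align*}
R(X,Y,Z,W)={}&R^D(X,Y,Z,W)+\tfrac12(D_XH)(Y,Z,W)-\tfrac12(D_YH)(X,Z,W)\\
&+\tfrac14\IP{H(X,Z),H(Y,W)}-\tfrac14\IP{H(Y,Z),H(X,W)}
\end{align*}
and sum cyclically over $Y,Z,W$. The first term drops out, the next two give $D_XH$ since $dH=0$, and the last two give $\N_XH-D_XH$. So the cyclic sum is $(\N_XH)(Y,Z,W)$. Separating distinct from repeated indices, we get
\begin{equation*}
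0=2e_iR(X,e_i)\psi=\tfrac12R(X,e_i,e_j,e_k)e_ie_je_k\psi=\big(\N_XH-\Rc^\N(X,\cdot)\big)\psi.\qedhere
\end{equation*}
\end{proof}
\end{lemma}

Now let $M$ be compact and spin. Let $\lambda$ be the lowest eigenvalue of $-4\Delta+s-\tfrac12|H|^2$ on functions, and let $u=e^{-f/2}$ be its positive eigenfunction with $\int_Mu^2\,dV_g=1$. Set
\begin{align*}
A=H+df.
\end{align*}

\begin{prop}\label{p:key}
If $\psi$ is a $\N$-parallel spinor, then so is $A\psi$, and $A^2\psi=\lambda\psi$.
\begin{proof}
By Lemma \ref{l:local}(1) and the choice of $u$, every spinor field $\chi$ satisfies
\begin{align*}
(4\DD^2-\lambda)(u\chi)=4u\N^*\N\chi-8\N_{\N u}\chi=4u^{-1}\N^*(u^2\N\chi).
\end{align*}
Pairing with $u\chi$ and integrating shows that $\ker(4\DD^2-\lambda)=\{u\chi \mid \N\chi=0\}$. The operator $\DD$ commutes with its square, so it preserves this kernel. It acts there by $\DD(u\chi)=-\tfrac12uA\chi$, and both claims follow.
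\end{proof}
\end{prop}

\begin{thm}\label{t:structure}
Let $M$ be compact and spin, with a unit $\N$-parallel spinor $\psi$. Define $\theta(X)=-\IP{H\psi,X\psi}$ and $V=\theta-df$. Then
\begin{enumerate}
\item $\N V=0$.
\item $\Rc^\N+\N df=0=\Rc^\N+\N\theta$, and the first equation determines $f$ up to a constant.
\item $Wf=0$ for every $\N$-parallel vector field $W$.
\item If $H\psi\in\mathbb R\psi+TM\cdot\psi$, then $F_V\psi=0$, the function $a=\IP{H\psi,\psi}$ is constant, and $\lambda=a^2+|V|^2$.
\end{enumerate}
\begin{proof}
We have $\IP{V,X}=-\IP{A\psi,X\psi}$, and both $\psi$ and $A\psi$ are parallel. This is item (1). Next, Lemma \ref{l:local}(2) gives
\begin{align*}
0=\N_X(A\psi)=\big(\Rc^\N(X,\cdot)+\N_Xdf\big)\psi,
\end{align*}
and a vector annihilating $\psi$ is zero. With item (1) this yields both equations of item (2). The difference of two potentials has parallel differential, which vanishes at a critical point and so everywhere.

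For item (3), $X(Wf)=(\N_Xdf)(W)=-\Rc^\N(X,W)=0$ because $R(\cdot,\cdot)W=0$. So $Wf$ is constant, and it vanishes at a critical point of $f$.

The hypothesis of item (4) says that $(A+V)\psi=a\psi$, and $a=\IP{A\psi,\psi}$ is constant. Apply $A+V$ once more. As $A^2\psi=\lambda\psi$ and $AV+VA=-2F_V-2Vf=-2F_V$, we find
\begin{align*}
2F_V\psi=(\lambda-a^2-|V|^2)\psi.
\end{align*}
The left side is orthogonal to $\psi$, so both sides vanish.
\end{proof}
\end{thm}

To apply this, recall some linear algebra (cf.\ \cite[Ch.\ IV]{LM}). Let $G$ be $SU(n)$ acting on $\mathbb R^{2n}$ or $\mathbb R^{2n+1}$, or $G_2$, or $\Spin(7)$. The model forms are
\begin{gather}\label{f:models}
\begin{split}
\gw&=e^{12}+e^{34}+\dots+e^{2n-1,2n},\\
\varphi&=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245},\qquad \Psi=e^0\wedge\varphi+\star\varphi.
\end{split}
\end{gather}
The four-forms invariant under $U(n)$, $G_2$, $\Spin(7)$ are spanned respectively by
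\begin{align*}
\Phi=\tfrac12\gw^2,\qquad \Phi=\star\varphi,\qquad \Phi=\Psi.
\end{align*}
The group $G$ lifts to the spin group and fixes a unit spinor $\psi$, and $\mathfrak g=\{\beta\in\Lambda^2\mid\beta\psi=0\}$. For $SU(n)$ we take $\psi=1\in\Lambda^{0,*}$, whose complex line is preserved by $\mathfrak u(n)$. For $G_2$ and $\Spin(7)$ we take $\psi$ real. Then $\mathbb R\psi+\mathbb R^7\cdot\psi$ is the whole spin module, and $\mathbb R^8\cdot\psi$ is the half-spin module opposite to that of $\psi$.

Thus Theorem \ref{t:structure} applies whenever the holonomy of $\N$ lies in $G$, and \emph{for $G_2$ and $\Spin(7)$ the hypothesis of item (4) always holds, so that $F_V\in\mathfrak g$.}

\begin{lemma}\label{l:Lee}
In each case $\IP{\gamma\psi,\psi}=-\IP{\gamma,\Phi}$ for all four-forms $\gamma$, and
\begin{align}\label{f:Lee}
\theta(X)=-\IP{H,i_X\Phi}.
\end{align}
\begin{proof}
By invariance $\IP{\gamma\psi,\psi}=c\IP{\gamma,\Phi}$ for a constant $c$, and we may assume $\dim M\geq4$. Since $e^{12}-e^{34}\in\mathfrak g$, we have $e^{1234}\psi=e^{12}e^{12}\psi=-\psi$. As $\IP{e^{1234},\Phi}=1$, this gives $c=-1$. Finally $\theta(X)=\IP{XH\psi,\psi}=\IP{(X\wedge H)\psi,\psi}$, because $i_XH$ is skew-adjoint.
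\end{proof}
\end{lemma}

When $V\neq0$ we scale $g$ and $H$ by a common constant so that $|V|=1$, and we write $\mu$ for $V$ regarded as a one-form. Thus $\theta=\mu+df$ and $F_V=d\mu=d\theta$.

\subsection{Dimension reduction}

Let $\kk$ be a Lie algebra of $\N$-parallel vector fields, with orthonormal basis $W_a$ and dual one-forms $\mu_a$. Let $\hat g$, $\hat H$ and $F_a$ be the restrictions of $g$, $H$ and $d\mu_a=i_{W_a}H$ to the horizontal distribution $\HH=\kk^\perp$. Locally $\bar\mu=\mu_a\otimes W_a$ is a principal connection over the leaf space of $\kk$. Its curvature and Chern--Simons form are
\begin{align*}
F=F_a\otimes W_a,\qquad CS(\bar\mu)=\mu_a\wedge F_a-\tfrac16\IP{[W_a,W_b],W_c}\,\mu_a\wedge\mu_b\wedge\mu_c.
\end{align*}
In (\ref{f:sGRS}), $d^\star$ is the covariant codifferential, $F\wedge F=F_a\wedge F_a$, and
\begin{align*}
F^2(Y,Z)=\IP{F_aF_aY,Z},\qquad \IP{F,\hat H}(Z)=\IP{F_a,i_Z\hat H}W_a.
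\end{align*}

\begin{prop}\label{p:reduction}
In the setting of Theorem \ref{t:structure}, the tensors $\hat g$, $\hat H$ and $f$ are basic, and
\begin{enumerate}
\item $H=CS(\bar\mu)+\hat H$,
\item $\N$ induces on the leaf space the Bismut connection $\hat\N$ of $(\hat g,\hat H)$, so that basic $\N$-parallel tensors are $\hat\N$-parallel,
\item $(\hat g,F,\hat H,f)$ is a gradient string GRS.
\end{enumerate}
\begin{proof}
The three tensors are invariant by Lemma \ref{l:parallel} and Theorem \ref{t:structure}(3). Since $[W_a,W_b]=-H(W_a,W_b,\cdot)$ lies in $\kk$, we have
\begin{align}\label{f:mixed}
H(\kk,\kk,\HH)=0,
\end{align}
and item (1) lists the remaining components of $H$. The horizontal part of $dH=0$ is then $d\hat H+F\wedge F=0$.

Let $X,Y,Z$ be invariant horizontal fields. Then $\N_XY$ is also invariant and horizontal. It defines a metric connection with torsion $\hat H$ on the leaf space, which is item (2). Moreover $\N_{W_a}Z=F_aZ$ by Lemma \ref{l:parallel}, and the vertical part of $[X,Y]$ is $-F_a(X,Y)W_a$. Therefore
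\begin{align*}
R(X,Y)Z=\hat R(X,Y)Z+F_a(X,Y)F_aZ,\qquad R(X,W_a)Z=(\N_XF_a)Z.
\end{align*}
We trace these over a horizontal frame $e_i$, which suffices because $R$ preserves $\HH$. The first gives $\Rc^\N=\Rc^{\hat\N}+F^2$ on $\HH$. The second gives
\begin{align*}
\Rc^\N(W_a,Z)=(\N_{e_i}F_a)(Z,e_i)=(d^\star F)_a(Z)-\IP{F_a,i_Z\hat H}.
\end{align*}
Also $(\N_{W_a}df)(Z)=-df(F_aZ)=F_a(\N f,Z)$. So the first two equations of (\ref{f:sGRS}) are the $(Y,Z)$ and $(W_a,Z)$ components of $\Rc^\N+\N df=0$.
\end{proof}
\end{prop}

\section{Strong torsion almost Hermitian and almost contact structures}

\subsection{Definitions and structure theorems}

We treat these two geometries together. In the almost contact case $J$ denotes the structure endomorphism and $\xi$ the Reeb field, so that $J\xi=0$. In both cases $\gw=g(J\cdot,\cdot)$.

\begin{defn}
A strong torsion almost Hermitian or almost contact structure has \emph{reduced holonomy} if the holonomy of $\N$ is contained in $SU(n)$. Its \emph{Lee form} is
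\begin{align}\label{f:LeeJ}
\theta(X)=-\tfrac12H(JX,e_i,Je_i).
\end{align}
\end{defn}

By \cite[Theorems 8.2, 10.1]{FI}, at most one connection with skew-symmetric torsion preserves such a structure. Its \emph{characteristic torsion} is $H_\gw=d^c\gw+N$ in the almost Hermitian case and $\xi\wedge d\xi+d^c\gw+N^\perp$ in the almost contact case. Here $d^c\gw=-d\gw(J\cdot,J\cdot,J\cdot)$, $N$ is the Nijenhuis tensor, and $N^\perp$ is its restriction to $\xi^\perp$.

\begin{thm}\label{t:AHstructure} (cf.\ \cite[Theorems 3.5, 5.5]{KS})
For a compact strong torsion almost Hermitian or almost contact structure with reduced holonomy, Theorem \ref{t:structure} holds with $\theta$ the Lee form. The fields $V$ and $JV$ are parallel and Killing. In the almost contact case $\IP{V,\xi}=0$. If $J$ is an integrable complex structure, then $L_VJ=L_{JV}J=0$.
\begin{proof}
Formulas (\ref{f:Lee}) and (\ref{f:LeeJ}) agree because $i_X\Phi=JX\wedge\gw$. Since $J$ is parallel so is $JV$, and Lemma \ref{l:parallel} applies. Since $\xi$ is parallel, $\IP{V,\xi}=\theta(\xi)-\xi f=0$. If $J$ is integrable then $H$ has type $(2,1)+(1,2)$, so $H\psi\in\Lambda^{0,1}=TM\cdot\psi$. Hence $F_V\in\mathfrak{su}(n)$, so $V$ is holomorphic, and then so is $JV$.
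\end{proof}
\end{thm}

\begin{rmk}
It is enough that the Bismut Ricci form vanish. In that case $\Lambda^{0,*}$, with its parallel section $1$, is locally the spinor bundle. Lemma \ref{l:local} is local, so the proofs are unchanged.
\end{rmk}

\subsection{Dimension reduction}

For a two-form $\beta$, let $\tr_{\hat\gw}\beta=\beta(e_i,Je_i)$, summed over a frame of $\HH$. The hypothesis $L_VJ=L_{JV}J=0$ of \cite[Theorem 3.7]{KS} implies the one below, since $[V,JV]=(L_VJ)V$.

\begin{thm}\label{t:AH} (cf.\ \cite[Theorems 3.7, 5.6]{KS})
In the setting of Theorem \ref{t:AHstructure}, suppose $|V|=1$ and $[V,JV]=0$. Let $\kk=\spn\{V,JV\}$ and $\hat J=J|_\HH$. Then
\begin{enumerate}
\item $H=CS(\mu)+CS(J\mu)+\hat H$, and $(\hat g,F,\hat H,f)$ is a gradient string GRS, with $F=F_V\otimes V+F_{JV}\otimes JV$.
\item $F_V=d\theta$, $\tr_{\hat\gw}F_V=0$ and $\tr_{\hat\gw}F_{JV}=-2$.
\item The structure induced on $\HH$ is parallel, and its Lee form, defined by (\ref{f:LeeJ}) from $\hat H$ and $\hat J$, is $\hat\theta=df$.
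\item If $L_VJ=L_{JV}J=0$, then $F_V$ and $F_{JV}$ have type $(1,1)$, and the induced structure descends to a skew-torsion structure on the leaf space, with characteristic torsion $\hat H$.
\end{enumerate}
\begin{proof}
Item (1) is Proposition \ref{p:reduction}. The induced structure is parallel because $\N$ preserves $\HH$. Since $H(V,JV,\cdot)=0$, equation (\ref{f:LeeJ}) reads
\begin{align*}
\mu(X)+df(X)=-\tfrac12\tr_{\hat\gw}(i_{JX}H).
\end{align*}
Taking in turn $X=JV$, $X=V$ and $X\in\HH$ gives items (2) and (3). In item (4), Lemma \ref{l:parallel} shows that $F_V$ and $F_{JV}$ commute with $J$. In the almost contact case they therefore annihilate $\xi$, so $\xi$ is invariant too. Now apply Proposition \ref{p:reduction}(2) and uniqueness of the characteristic torsion.
\end{proof}
\end{thm}

A strong torsion hyperHermitian (HKT) structure $(g,I,J,K)$ has holonomy in $Sp(n)\subset SU(2n)$, so Theorem \ref{t:AHstructure} applies to $(g,I)$ and defines $V$.

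\begin{cor}\label{c:HKT} (cf.\ \cite[Theorem 4.3]{KS})
On a compact strong torsion hyperHermitian manifold, suppose that $V\neq0$ and that $V,IV,JV,KV$ span an integrable distribution. Then they span a Lie algebra $\kk$ isomorphic to $\mathfrak t^4$ or $\mathfrak u(2)$. Moreover $H=CS(\bar\mu)+\hat H$, the data $(\hat g,F,\hat H,f)$ form a gradient string GRS, and the Lee form of $(\hat H,\hat I)$ is $df$.
\begin{proof}
Parallel fields preserve $\N$, so their brackets are parallel. Hence the structure functions are constant. They are totally skew, being components of $-H$. So $\kk$ is a four-dimensional Lie algebra of compact type, that is, $\mathfrak t^4$ or $\mathfrak u(2)$. Now apply Proposition \ref{p:reduction}. By (\ref{f:mixed}), the transverse Lee form is $\theta|_\HH=df$.
\end{proof}
\end{cor}

\begin{cor}\label{c:SU3}
Let $(M^6,\gw,\Omega^+)$ be a compact strong torsion $SU(3)$ structure with $|V|=1$. Then $V$ preserves $\gw$ and $\Omega^\pm$ (cf.\ \cite{IS6}), so items (1)--(3) of Theorem \ref{t:AH} hold. Moreover $J$ is integrable if and only if $L_{JV}J=0$.
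\begin{proof}
On $M\times S^1$ the form $dt\wedge\gw+\Omega^+$ is a strong torsion $G_2$ structure with the same $H$ and $df$. By (\ref{f:Lee}) its canonical symmetry differs from $V$ by a multiple of $\partial_t$. Thus $i_VH$ lies in $\mathfrak g_2$ and annihilates $\partial_t$, so it lies in $\mathfrak{su}(3)$. Lemma \ref{l:parallel} gives the first claim. Consequently $L_{JV}J=L_{JV}J-JL_VJ=N(V,\cdot)$. Being skew and of type $(3,0)+(0,3)$, $N$ is pointwise a combination of $\Omega^\pm$, so $i_VN=0$ only if $N=0$.
\end{proof}
\end{cor}

\begin{ex}\label{e:SU3}
Give $S^3\times S^3$ the orthonormal left-invariant coframe with $de^1=e^{23}$, $de^4=e^{56}$, and cyclically in each factor. The flat connection making it parallel has closed torsion $H=e^{123}+e^{456}$, and $f$ is constant. Every compatible left-invariant $SU(3)$ structure is therefore strong torsion. Choose one with
\begin{align*}
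\gw=e^{36}+\tfrac1{\sqrt2}\left(e^{12}+e^{45}+e^{14}-e^{25}\right).
\end{align*}
By (\ref{f:LeeJ}), $V=\tfrac1{\sqrt2}(e_6-e_3)$, so $F_{JV}=-\tfrac1{\sqrt2}(e^{12}+e^{45})$. This form is nonzero on $(e_1,e_2)$ and zero on $(Je_1,Je_2)$. Hence $L_{JV}J\neq0$, and $J$ is not integrable although $V\neq0$.
\end{ex}

\begin{ex}\label{e:AC}
On $S^3\times S^3\times S^1$ with the same $H$, take the almost contact structure
\begin{align*}
\gw=\tfrac1{\sqrt2}e^1\wedge(e^2+e^6)+e^{45}+e^{37},\qquad \xi=\tfrac1{\sqrt2}(e_6-e_2).
\end{align*}
Then $V=\tfrac1{\sqrt2}(e_7-e_1)$ and $JV=-\tfrac1{\sqrt2}e_3-\tfrac12(e_2+e_6)$, so $[V,JV]=-H(V,JV,\cdot)\neq0$. On the other hand, on any background, evaluating an identity $H=\mu\wedge d\mu+J\mu\wedge dJ\mu+\hat H$ with $\hat H$ horizontal gives $H(V,JV,\cdot)=2H(V,JV,\cdot)$. So the hypothesis $[V,JV]=0$ is necessary for Theorem \ref{t:AH}(1), and it is not automatic.
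\end{ex}

\section{Strong torsion \texorpdfstring{$G_2$}{G2} structures}

\subsection{Definitions and structure theorems}

\begin{defn}
The torsion forms $\tau_0\in\Lambda^0$, $\tau_2\in\Lambda^2_{14}=\mathfrak g_2$, $\tau_3\in\Lambda^3_{27}$ and the \emph{Lee form} $\theta_\varphi$ of a $G_2$ structure $\varphi$ are given by
\begin{align}\label{f:G2forms}
d\varphi=\tau_0\star\varphi+\tfrac34\theta_\varphi\wedge\varphi+\star\tau_3,\qquad d\star\varphi=\theta_\varphi\wedge\star\varphi+\tau_2\wedge\varphi.
\end{align}
\end{defn}

By \cite[Theorems 4.7, 4.8]{FI}, $\varphi$ is skew-torsion if and only if $\tau_2=0$. The torsion $H_\varphi$ is then unique, and
\begin{align}\label{f:G2H}
\star H_\varphi=\tfrac76\tau_0\star\varphi+\theta_\varphi\wedge\varphi-d\varphi.
\end{align}
Equivalently $H_\varphi=\tfrac16\tau_0\varphi-\tfrac14i_{\theta_\varphi}{\star\varphi}-\tau_3$. Since $|\varphi|^2=7$ and $|i_X{\star\varphi}|^2=4|X|^2$, this gives
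\begin{align}\label{f:G2contract}
\IP{H_\varphi,\varphi}=\tfrac76\tau_0,\qquad \theta_\varphi(X)=-\IP{H_\varphi,i_X{\star\varphi}}.
\end{align}

\begin{thm}\label{t:G2structure} (cf.\ \cite{IS})
For a compact strong torsion $G_2$ structure, Theorem \ref{t:structure} holds with $\theta=\theta_\varphi$ and $a=\pm\tfrac76\tau_0$. In particular $\tau_0$ is constant, $d\theta_\varphi\in\Lambda^2_{14}$, and $L_V\varphi=0$.
\begin{proof}
Compare (\ref{f:G2contract}) with Lemma \ref{l:Lee}, noting that $H\psi=\pm(\star H)\psi$ because the volume form acts by $\pm1$. Then $d\theta_\varphi=F_V\in\mathfrak g_2$, and Lemma \ref{l:parallel} applies.
\end{proof}
\end{thm}

\subsection{Dimension reduction}

Suppose $|V|=1$. As $G_2$ is transitive on unit vectors, we may take $V=e_7$ in (\ref{f:models}). This defines an $SU(3)$ structure on $\HH=V^\perp$ with metric $\hat g$, by
\begin{align}\label{f:G2split}
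\varphi=\mu\wedge\gw+\Omega^+,\qquad \star\varphi=\tfrac12\gw^2-\mu\wedge\Omega^-.
\end{align}
The torsion forms of an $SU(3)$ structure \cite{CS} are the irreducible components in
\begin{gather*}
d\gw=-\tfrac32\sigma_0\Omega^++\tfrac32\pi_0\Omega^-+\nu_1\wedge\gw+\nu_3,\\
d\Omega^+=\pi_0\gw^2+\pi_1\wedge\Omega^+-\pi_2\wedge\gw,\qquad
d\Omega^-=\sigma_0\gw^2+\pi_1\wedge\Omega^--\sigma_2\wedge\gw.
\end{gather*}

\begin{thm}\label{t:G2} (cf.\ \cite[Theorem 7.8]{KS})
Let $(M^7,\varphi)$ be a compact strong torsion $G_2$ structure with $|V|=1$. Then
\begin{enumerate}
\item $(\gw,\Omega^+)$ is a basic skew-torsion $SU(3)$ structure, and $H_\varphi=CS(\mu)+H_\gw$.
\item $(\hat g,d\theta_\varphi,H_\gw,f)$ is a gradient string GRS, and $d\theta_\varphi\in\Lambda^{1,1}_0$.
\item The Lee form of $\gw$ is $\theta_\gw=df$.
\item $d(e^{-f}\gw^2)=0$, $\ e^fd(e^{-f}\Omega^-)=\tfrac12\gw^2$, and $e^fd(e^{-f}\Omega^+)=\tfrac7{12}\tau_0\gw^2$.
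\item The torsion forms are
\begin{gather*}
\sigma_0=\tfrac12,\quad \pi_0=\tfrac7{12}\tau_0,\quad \pi_1=2\nu_1=df,\quad \sigma_2=\pi_2=0,\\
\nu_3=\tfrac18\tau_0\Omega^-+\tfrac14df\wedge\gw-i_V(\star\tau_3).
\end{gather*}
\end{enumerate}
\begin{proof}
The forms $\gw,\Omega^\pm$ are horizontal, parallel and $V$-invariant. The form $F=d\theta_\varphi$ lies in $\mathfrak g_2$ and annihilates $V$, so it lies in $\mathfrak{su}(3)=\Lambda^{1,1}_0$. Items (1) and (2) now follow from Proposition \ref{p:reduction}. For $X\in\HH$, inserting $H=\mu\wedge F+H_\gw$ and (\ref{f:G2split}) into (\ref{f:Lee}) gives $df(X)=\theta_\gw(X)-\IP{F,i_X\Omega^-}$. The last term vanishes by type, which proves item (3).

Being primitive of type $(1,1)$, $F$ satisfies $F\wedge\Omega^-=0$ and $\hat\star F=-F\wedge\gw$. With $\theta_\varphi=\mu+df$, the second equation of (\ref{f:G2forms}) becomes
\begin{align*}
\tfrac12d(\gw^2)+\mu\wedge d\Omega^-=\tfrac12df\wedge\gw^2+\mu\wedge\left(\tfrac12\gw^2+df\wedge\Omega^-\right).
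\end{align*}
The horizontal part of $\star H$ is $\hat\star F$, so the horizontal part of (\ref{f:G2H}) is
\begin{align*}
-F\wedge\gw=\tfrac7{12}\tau_0\gw^2+df\wedge\Omega^+-F\wedge\gw-d\Omega^+.
\end{align*}
These two equations are item (4), from which one reads off every torsion form except $\nu_3$. Finally $d\gw=-i_Vd\varphi$ by invariance, so the first equation of (\ref{f:G2forms}) gives
\begin{align*}
d\gw=\tau_0\Omega^--\tfrac34\Omega^++\tfrac34df\wedge\gw-i_V(\star\tau_3).
\end{align*}
Subtracting the known components $-\tfrac34\Omega^++\tfrac78\tau_0\Omega^-+\tfrac12df\wedge\gw$ leaves $\nu_3$.
\end{proof}
\end{thm}

\section{Strong torsion \texorpdfstring{$\Spin(7)$}{Spin(7)} structures}

\subsection{Definitions and structure theorems}

\begin{defn}
For a $\Spin(7)$ structure $\Psi$ modelled on (\ref{f:models}), the \emph{Lee form} $\theta_\Psi$ and the torsion form $\zeta_5\in\Lambda^5_{48}$ are given by $d\Psi=\theta_\Psi\wedge\Psi+\zeta_5$.
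\end{defn}

By \cite[Theorem 1.1]{Iv}, exactly one connection with skew-symmetric torsion preserves $\Psi$. Its torsion is\footnote{Taking $-\Psi$ as the model reverses the sign of this formula. Our sign is the one for which $\Psi=\mu\wedge\varphi+\star_\varphi\varphi$, as in the reduction theorem of \cite{KS}.}
\begin{align*}
H_\Psi=\star\left(d\Psi-\tfrac76\theta_\Psi\wedge\Psi\right)=-\tfrac16i_{\theta_\Psi}\Psi+\star\zeta_5.
\end{align*}

\begin{thm}\label{t:Spin7structure} (cf.\ \cite{IPe})
For a compact strong torsion $\Spin(7)$ structure, Theorem \ref{t:structure} holds with $\theta=\tfrac76\theta_\Psi$ and $a=0$. In particular $d\theta_\Psi\in\Lambda^2_{21}=\mathfrak{spin}(7)$ and $L_V\Psi=0$.
\begin{proof}
Since $|i_X\Psi|^2=7|X|^2$ and $\star\zeta_5\perp i_X\Psi$, equation (\ref{f:Lee}) gives $\theta=\tfrac76\theta_\Psi$. Also $a=0$ because $H$ reverses chirality. Then $d\theta=F_V\in\mathfrak{spin}(7)$, and Lemma \ref{l:parallel} applies.
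\end{proof}
\end{thm}

\subsection{Dimension reduction}

Suppose $|V|=1$. As $\Spin(7)$ is transitive on unit vectors, we may take $V=e_0$ in (\ref{f:models}). Thus $\varphi=i_V\Psi$ is a $G_2$ structure on $\HH=V^\perp$ with metric $\hat g$, and $\Psi=\mu\wedge\varphi+\star_\varphi\varphi$.

\begin{thm}\label{t:Spin7} (cf.\ \cite[Theorem 8.7]{KS})
Let $(M^8,\Psi)$ be a compact strong torsion $\Spin(7)$ structure with $|V|=1$. Then
\begin{enumerate}
\item $\varphi$ is a basic skew-torsion $G_2$ structure, and $H_\Psi=CS(\mu)+H_\varphi$.
\item $(\hat g,\tfrac76d\theta_\Psi,H_\varphi,f)$ is a gradient string GRS, and $d\theta_\Psi\in\Lambda^2_{14}$.
\item $\theta_\varphi=df$ and $d(e^{-f}\star_\varphi\varphi)=0$.
\item $\tau_0=-\tfrac67$, $\ \tau_2=0$, and $\star_\varphi\tau_3=\tfrac3{28}df\wedge\varphi-i_V\zeta_5$.
\end{enumerate}
\begin{proof}
The form $\varphi$ is horizontal, parallel and $V$-invariant. The form $F=\tfrac76d\theta_\Psi$ lies in $\mathfrak{spin}(7)$ and annihilates $V$, so it lies in $\mathfrak g_2$. Proposition \ref{p:reduction} gives items (1) and (2), and hence $\tau_2=0$. Now evaluate (\ref{f:Lee}) on $V$ and on $X\in\HH$. By (\ref{f:G2contract}) and $i_X\varphi\perp\mathfrak g_2$,
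\begin{align*}
1&=-\IP{H_\varphi,\varphi}=-\tfrac76\tau_0,\\
df(X)&=\IP{F,i_X\varphi}-\IP{H_\varphi,i_X{\star_\varphi\varphi}}=\theta_\varphi(X).
\end{align*}
This gives $\tau_0$ and, by (\ref{f:G2forms}), item (3). Finally $\theta_\Psi=\tfrac67(\mu+df)$, so
\begin{align*}
d\varphi=-i_Vd\Psi=-\tfrac67\star_\varphi\varphi+\tfrac67df\wedge\varphi-i_V\zeta_5.
\end{align*}
Comparison with (\ref{f:G2forms}) yields $\tau_3$, since $\tfrac67-\tfrac34=\tfrac3{28}$.
\end{proof}
\end{thm}

The rigidity and splitting statements which accompany the reduction theorem also follow from Theorem \ref{t:structure}(4).

\begin{cor} (cf.\ \cite[Proposition 7.5, Corollaries 7.10, 8.10]{KS})
A compact strong torsion $G_2$ or $\Spin(7)$ structure satisfies
\begin{align*}
\int_M|H|^2e^{-f}dV_g=a^2+|V|^2,
\end{align*}
where $a^2=\tfrac{49}{36}\tau_0^2$ or $a=0$ respectively. If $|V|=1$, the conditions $d\hat H=0$, $d\mu=0$ and $D\mu=0$ are equivalent.
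\begin{proof}
The equation for $u$ is $\lambda=s-\tfrac12|H|^2+2\Delta f-|df|^2$, and the trace of the soliton equation is $s-\tfrac32|H|^2+\Delta f=0$. Hence $\lambda=|H|^2+\Delta f-|df|^2$. Integrate against $e^{-f}$ and use $\lambda=a^2+|V|^2$. Next, with $F=d\mu=2D\mu$, Lemma \ref{l:Lee} gives $0=\IP{FF\psi,\psi}=-|F|^2-\IP{F\wedge F,\Phi}$. So $d\hat H=-F\wedge F$ vanishes exactly when $F$ does.
\end{proof}
\end{cor}

\end{document}
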